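# A short proof that a maximal Brownian filtration need not be complementable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leuridan proved that the filtration of a planar Brownian motion contains a linear Brownian motion that is complementable after 0 and maximal, but not complementable. We give a short, self-contained proof. Our example changes the signs of some increments of one coordinate, and both maximality and non-complementability follow from one identity between random signs. The method also applies to Leuridan's original example.

## 1. The result

All σ-fields are completed, and $\mathcal F^Z$ is the natural filtration of a process $Z$. A *$\mathcal G$-Brownian motion* is a Brownian motion started at 0 and adapted to $\mathcal G$, whose increments after each time $t$ are independent of $\mathcal G_t$. Equivalently, it is a Brownian motion whose filtration is immersed in $\mathcal G$.

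Let $(X,Y)$ be a planar Brownian motion and put $\mathcal F=\mathcal F^{X,Y}$. Following [L], a linear $\mathcal F$-Brownian motion $B$ is:

- *maximal* if every linear $\mathcal F$-Brownian motion $A$ with $\mathcal F^B\subset\mathcal F^A$ satisfies $\mathcal F^A=\mathcal F^B$;
- *complementable* if some filtration $\mathcal V$ independent of $B$ satisfies $\mathcal F_t=\mathcal F^B_t\vee\mathcal V_t$ for all $t$;
- *complementable after 0* if some $\mathcal F$-Brownian motion $D$ independent of $B$ satisfies $\mathcal F_t=\bigcap_{s>0}(\mathcal F^B_t\vee\mathcal F^D_t\vee\mathcal F_s)$ for all $t$.

**Previous work.** Brossard and Leuridan [BL] proved that $B$ is maximal if it has a Brownian complement. The converse was left open in [BEL]. Leuridan disproved it for poly-adic filtrations in discrete time [L17], and then for Brownian filtrations [L, §5.2], with an example that is also complementable after 0. This last theorem is our subject.

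To our knowledge, his is the only previous proof. It builds a discrete filtration over a sequence of finite fields, following Tsirelson and [CL], and embeds it in Brownian motion. Non-complementability is obtained by conditioning on $B$ and applying the I-cosiness criterion and Vershik's theorem on filtrations immersed in product-type filtrations. Maximality is obtained from a criterion of [L17], a second criterion for Brownian filtrations, and a lemma on exchanging intersections and suprema of σ-fields.

**Theorem.** *There is an $\mathcal F$-predictable process $H$ with values $\pm1$ such that $B=\int H\,dX$ has the following properties.*

**(a)** *$B$ is complementable after 0, by $Y$.*

**(b)** *$B$ is maximal.*

**(c)** *$B$ is not complementable. In fact, no σ-field $\mathcal R$ independent of $B$, even on an extension of the probability space, satisfies $\mathcal F_t\subset\mathcal F^B_t\vee\mathcal R$ for all $t$.*

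The second assertion of (c) implies the first: take $\mathcal R=\mathcal V_\infty$.

**What is new.** The example and its proof are new, and the proof uses none of the machinery listed above. For (b), we write down an independent complement that anticipates $B$. For (c), we resample the beginning of $B$ and apply a union bound. The second assertion of (c) goes beyond Leuridan's statement.

The whole proof is in Sections 2–4. Section 5 is a supplement showing that the same arguments prove the theorem for the particular Brownian motion defined in [L].

**Borrowed ideas.** Encoding discrete variables in the signs of increments, and masking a variable by an independent uniform one, are taken from [L]. The bracket computation in Section 3 is the usual one (see [BL], [L]). Comparing two non-anticipating copies is the idea behind cosiness [T], [ES], and [L] also uses summable collision probabilities. Our random map plays the role of a universal hash function [CW].

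**Tools.** Apart from elementary probability and Blumenthal's zero–one law, we use two textbook theorems [RY, IV.3.6 and V.3.4].

- *Lévy.* A continuous $\mathcal G$-local martingale $Z$ with $Z_0=0$ and $\langle Z^i,Z^j\rangle_t=\delta_{ij}t$ is a $\mathcal G$-Brownian motion. In particular, integrating a predictable sign against a $\mathcal G$-Brownian motion gives another one.
- *Itô.* Every martingale of the natural filtration of a Brownian motion $A$ is a constant plus a stochastic integral against $A$.

A $\mathcal G$-Brownian motion remains one in the right-continuous version of $\mathcal G$, so right-continuity needs no attention.

## 2. The construction, and proof of (a)

For $n\ge2$, let $G_n=\{-1,1\}^n$ with coordinatewise multiplication. Every element of this group is its own inverse.

Put $t_n=4^{-n}$ and call $(t_n,4t_n]$ *stage $n$*. Thus stage $n+1$ ends when stage $n$ begins. Cut the three thirds
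$$(t_n,2t_n],\qquad(2t_n,3t_n],\qquad(3t_n,4t_n]$$
into $n$, $n2^{n+1}$ and $n$ equal *cells*, respectively. The *signs* of a process on a third are the signs of its increments over the cells of that third. Define:

- $V_n\in G_n$, the signs of $Y$ on the first third;
- $M_n:G_{n+1}\to G_n$, the map whose table of values is given by the signs of $X$ on the second third;
- $S_n\in G_n$, the signs of $X$ on the last third.

The map $M_n$ is uniform: its $2^{n+1}$ values are independent and uniform in $G_n$.

On the $j$-th cell of the last third of stage $n$, let $H$ be the $j$-th coordinate of $V_nM_n(S_{n+1})$. Elsewhere let $H=1$. Since $V_nM_n(S_{n+1})$ is known at time $3t_n$, the process $H$ is predictable. Put
$$B=\int H\,dX .$$
By Lévy's theorem, $(B,Y)$ is a planar $\mathcal F$-Brownian motion.

The signs of $B$ on the second third of stage $n$ give $M_n$. Its signs on the last third are $W_n:=V_nM_n(S_{n+1})S_n$. Therefore **$M_n$ and $W_n$ are read from $B$**, and
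$$S_n=V_n\,M_n(S_{n+1})\,W_n. \tag{1}$$

The order of the three thirds is what matters. Someone who knows all of $B$ in advance can convert $V_n$ into $S_n$ as soon as $V_n$ appears, and this will give (b). Without that knowledge, $V_n$ must be produced before $M_n$ is drawn, and this will give (c).

**Proof of (a).** Let $0<s\le t$. The interval $(s,t]$ splits into finitely many deterministic intervals, on each of which $H$ is constant and determined by the path of $(X,Y)$ up to the left endpoint. Applying $dX=H\,dB$ on these intervals in turn gives
$$\mathcal F_t=\mathcal F^B_t\vee\mathcal F^Y_t\vee\mathcal F_s .$$
This proves the required identity for $t>0$. For $t=0$ it is Blumenthal's law. ∎

## 3. Proof of (b)

Let $A$ be a linear $\mathcal F$-Brownian motion with $\mathcal F^B\subset\mathcal F^A$. Then $B$ is an $\mathcal F^A$-martingale, so $dB=h\,dA$ by Itô's theorem. Comparing brackets gives $h^2=1$. Hence $dA=h\,dB$ and $\langle A,Y\rangle=0$, so $(A,Y)$ is a planar $\mathcal F$-Brownian motion.

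In particular, $\mathcal F_t$, the increments of $A$ after $t$, and those of $Y$ after $t$ are mutually independent. Thus $Y$ is a Brownian motion in the enlarged filtration
$$\mathcal G_t=\mathcal F_t\vee\sigma(A).$$

On the $j$-th cell of the *first* third of stage $n$, let $K$ be the $j$-th coordinate of $M_n(S_{n+1})W_n$. Elsewhere let $K=1$. This process is $\mathcal G$-predictable, because $S_{n+1}$ is $\mathcal F_{t_n}$-measurable and $M_n,W_n$ are measurable for $\sigma(B)\subset\mathcal G_0$. Hence
$$C=\int K\,dY$$
is a $\mathcal G$-Brownian motion. It is therefore independent of $\mathcal G_0$, and so of $(A,B)$.

By (1), the signs of $C$ on the first third of stage $n$ are exactly $S_n$. So the pair $(B,C)$ determines every $S_n$, $M_n$ and $W_n$, and then every $V_n$ by (1). It therefore determines $H$ and $K$. Summing $dX=H\,dB$ and $dY=K\,dC$ over the intervals where $H$ and $K$ are constant recovers $X$ and $Y$. Thus $\sigma(B,C)=\mathcal F_\infty$, and
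$$A_t=\mathbb E[A_t\mid B,C]=\mathbb E[A_t\mid B]=\mathbb E[A_t\mid\mathcal F^B_t]. \tag{2}$$
The second equality holds because $C$ is independent of $(A,B)$. The third holds because the increments of $B$ after $t$ are independent of $\mathcal F_t$. Hence $\mathcal F^A=\mathcal F^B$. ∎

## 4. Proof of (c)

Suppose that $\mathcal R$ exists. Let $R$ be a random element generating it, for instance the identity map into $(\Omega,\mathcal R)$. Almost surely, $V_n$ is a measurable function of $(R,B|_{[0,2t_n]})$, and $S_n$ is a measurable function of $(R,B|_{[0,4t_n]})$.

Let $\widetilde B$ be a Brownian motion independent of everything so far. Fix $N\ge2$, put $\tau=4t_N$, and resample $B$ up to time $\tau$:
$$B'_t=\widetilde B_{t\wedge\tau}+B_t-B_{t\wedge\tau}.$$
Define $V'_n,M'_n,W'_n,S'_n$ from $(R,B')$ by the functions that give $V_n,M_n,W_n,S_n$ from $(R,B)$. The pairs $(R,B')$ and $(R,B)$ have the same law, so the primed variables also satisfy (1). We estimate $\mathbb P(S_2=S'_2)$ in two ways.

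**The probability tends to 1.** As $N\to\infty$, the σ-fields generated by $R$ and the increments of $B$ after $4t_N$ increase to $\sigma(R,B)$. So there are $G_2$-valued variables $T_N$, measurable for these σ-fields, with $\mathbb P(S_2\ne T_N)\to0$. Replacing $B$ by $B'$ does not change $T_N$. Hence
$$\mathbb P(S_2\ne S'_2)\le2\,\mathbb P(S_2\ne T_N)\longrightarrow0. \tag{3}$$

**The probability is less than 1/2.** Put $\mathcal H_t=\sigma(R,\widetilde B)\vee\mathcal F^B_t$. Then $B$ is an $\mathcal H$-Brownian motion and $B'$ is $\mathcal H$-adapted. Consequently:

- $V_n,V'_n,S_{n+1},S'_{n+1}$ are $\mathcal H_{2t_n}$-measurable;
- $M_n$ is uniform and independent of $\mathcal H_{2t_n}$;
- $W_n$ is uniform and independent of $\mathcal H_{3t_n}$.

Multiplying (1) by its primed version gives
$$S_nS'_n=V_nV'_n\cdot M_n(S_{n+1})\,M'_n(S'_{n+1})\cdot W_nW'_n. \tag{4}$$

For $n=N$, the variables $M'_N$ and $W'_N$ are read from $\widetilde B$. So every factor on the right of (4) except $W_N$ is $\mathcal H_{3t_N}$-measurable, and
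$$\mathbb P(S_N=S'_N)=2^{-N}.$$

For $2\le n<N$, stage $n$ lies after $\tau$, so $M'_n=M_n$ and $W'_n=W_n$. The right side of (4) becomes $V_nV'_n\,M_n(S_{n+1})M_n(S'_{n+1})$. The values of $M_n$ at two distinct points are independent and uniform. On the event $\{S_{n+1}\ne S'_{n+1}\}$, this product is therefore uniform given $\mathcal H_{2t_n}$. Thus
$$\mathbb P(S_n=S'_n,\ S_{n+1}\ne S'_{n+1})\le2^{-n}.$$

If $S_2=S'_2$, then either $S_N=S'_N$ or one of these last events occurs. So for every $N$,
$$\mathbb P(S_2=S'_2)\le\sum_{n=2}^N2^{-n}<\frac12 .$$
This contradicts (3), and the theorem is proved. ∎

## 5. Supplement: Leuridan's original example

Leuridan states his theorem for one particular Brownian motion. We recall its definition [L, §§5.1–5.2] in our notation, and prove its three properties by the arguments above.

**Definition.** Time runs over $[0,1]$, and $(0,1]$ is cut into cells accumulating only at 0. The cells are grouped into stages $n\ge0$, with stage $n+1$ just before stage $n$. Each stage has three consecutive parts.

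Let $k_n$ be the field with $q_n=2^{2^n}$ elements. The signs of $X$ encode independent uniform elements $V_n,P_n,Q_n$ of $k_n^4$, one for each part of stage $n$, in this order. (They are $B_{-n},X_{-n},Y_{-n}$ in [L].) Here "encode" means that, up to the end of any part, the signs of $X$ and these variables generate the same σ-field. Since future signs are independent of the past, each variable is uniform given $\mathcal F$ at the start of its part.

Put $S_n=(P_n,Q_n)$. Identify $S_{n+1}$ with a $4\times4$ matrix over $k_n$ by a fixed bijection, and define $W_n$ by
$$Q_n=V_n+S_{n+1}P_n+W_n. \tag{5}$$
A planar $\mathcal F$-Brownian motion $(B,D)$ is defined by $(dB,dD)=(dY,dX)$ on the first two parts of each stage, and by $(dB,dD)=(H\,dX,dY)$ on the third. On each cell, $H=\pm1$ is a function of the earlier signs of $X$, chosen so that the signs of $B$ on the third part are the bits of $W_n$.

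Leuridan allows any sequence of fair signs generating the same discrete filtration as these bits. Such a change multiplies $dB$ by a sign that is predictable for both the old and the new $B$, so it does not change $\mathcal F^B$.

**Complementability after 0.** The cell-by-cell argument of Section 2 applies, with complement $D$.

**Maximality.** Take $A$ and $\mathcal G$ as in Section 3. The same bracket computation shows that $D$ is a $\mathcal G$-Brownian motion. Let $\rho_n$ list the increment paths of $D$ on the cells of stage $n$, where each path in the first two parts is multiplied by the sign of its endpoint. By symmetry, $\rho_n$ is independent of the signs so removed.

Condition on $\mathcal G$ at the start of stage $n$. Then $(V_n,P_n)$ is a function of the removed signs, and it is uniform and independent of $\rho_n$. The law of $\rho_n$ is unchanged, while $S_{n+1}$ and $W_n$ are fixed. By (5), $S_n$ is also uniform and independent of $\rho_n$.

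So $\xi_n=(S_n,\rho_n)$ is independent of $\mathcal G$ at the start of stage $n$, and is known at its end. Hence the sequence $\xi=(\xi_n)_{n\ge0}$ is independent of $(A,B)$. The pair $(B,\xi)$ determines all the $W_n,P_n,Q_n,V_n$, hence all the signs of $X$, hence $H$ and $D$, and finally $(X,Y)$. Now (2) applies with $\xi$ in place of $C$.

**Non-complementability.** Suppose that $\mathcal V$ is a complement, and let $R$ generate $\mathcal V_1$. Resample $B$ up to the end of stage $N$ as in Section 4. As in (3), $\mathbb P(S_0=S'_0)\to1$.

This time put $\mathcal H_t=\mathcal F_t\vee\sigma(\widetilde B)$. The primed copy of an $\mathcal F_t$-measurable variable is measurable for $\mathcal V_t\vee\mathcal F^{B'}_t\subset\mathcal H_t$. By (5), the equality $S_n=S'_n$ forces
$$W_n-W'_n=V'_n-V_n+(S'_{n+1}-S_{n+1})P_n. \tag{6}$$

For $n=N$, every term except the uniform variable $W_N$ is known in $\mathcal H$ at the start of the third part. So (6) has probability $q_N^{-4}$.

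For $n<N$, the left side of (6) vanishes. If $S_{n+1}\ne S'_{n+1}$, then (6) confines $P_n$ to a proper affine subspace, possibly empty, which is known in $\mathcal H$ at the start of the second part. This has conditional probability at most $1/q_n$.

The union bound now gives $\mathbb P(S_0=S'_0)\le\sum_{n\ge0}1/q_n<7/8$ for every $N$, a contradiction. ∎
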